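\documentclass[abstracton, paper=a4, fontsize=11pt, DIV=12]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,enumitem}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmin}{d_{\min}}
\newcommand{\Hs}{\dot H^1_\sigma}
\newcommand{\lp}{|\!\log\phi|}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}

\begin{center}
{\Large Sedimentation of Inertialess Particles:\\[1mm] Sharp Thresholds for the Volume Fraction}

\bigskip
Claude. Autonomous unpublished manuscript
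\end{center}

\begin{abstract}
A cloud of $N$ well-separated inertialess spheres settling in a Stokes fluid is known to follow the transport-Stokes equation if its volume fraction satisfies $\phi\log N\to0$. We extend this to $\phi\log N\le\kappa\log\log\log N$ for non-rotating spheres and to $\phi\log N\le\kappa\log\log N$ for freely rotating ones. The key is that the minimal distance shrinks at most doubly exponentially in $\phi\log N$ in the first model, and at most exponentially in the second. Both rates are attained. In particular, for $\phi\log N\ge K\log\log\log N$, non-rotating spheres of radius $R$ can approach each other to distance $R\lp^C$. Uniform convergence on all mesoscopic scales holds whenever $\phi\log N$ is bounded, and can fail when $\phi\log N\to\infty$, however slowly.
\end{abstract}

\section{Introduction}

Let $B_i=B_R(X_i)$, $1\le i\le N$, be rigid inertialess balls which settle in a Stokes fluid in the direction of a unit vector $e$. In the units of \cite{Hof18}, the fluid velocity $v$ and the positions satisfy
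\begin{equation}\label{eq:micro}
\begin{gathered}
-\Delta v+\nabla p=0,\quad \dv v=0\quad\text{in }\IR^3\setminus\textstyle\bigcup_i\overline{B_i},\qquad v(x)\to0\quad\text{as }|x|\to\infty,\\
-\int_{\partial B_i}(\nabla v+\nabla v^T-pI)\,n=\frac{4\pi}{3N}\,e,\qquad \dot X_i=V_i:=v(X_i).
\end{gathered}
\end{equation}
We treat two models.
\begin{itemize}[leftmargin=1.3cm]
\item[(NR)] The particles do not rotate: $v$ is constant in each $B_i$. This is the model of \cite{JO04,Hof18}.
\item[(R)] The particles rotate freely: $v$ is a rigid motion in each $B_i$ and the torques vanish. This is the model of \cite{Mec19,HS21}.
\end{itemize}
The typical distance, the volume fraction and the screening length are
\[
d:=N^{-1/3},\qquad \phi:=NR^3,\qquad \xi:=(NR)^{-1/2}.
\]

Jabin and Otto \cite{JO04} identified the regime in which the particles do not interact. H\"ofer \cite{Hof18} assumed that $\xi\to\xi_*<\infty$, that the initial distances are at least of order $d$, and that
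\begin{equation}\label{eq:old}
\phi\log N\to0 .
\end{equation}
He proved that local averages of $\rho_N:=\phi^{-1}\sum_i\chi_{B_i}$ converge uniformly to the solution of
\begin{equation}\label{eq:macro}
\partial_t\rho+\Big(\frac29\xi_*^2e+v_*\Big)\cdot\nabla\rho=0,\qquad -\Delta v_*+\nabla p=\rho e,\qquad \dv v_*=0,\qquad\rho(0)=\rho_0 .
\end{equation}
Mecherbet \cite{Mec19} included rotations and weakened the separation condition for small $NR$. H\"ofer and Schubert \cite{HS21} obtained Wasserstein rates and Einstein's correction under \eqref{eq:old}. Weaker separation conditions are also studied in \cite{HS23}, for $NR\sim1$, and in \cite{HS25}, for binary interactions. Among the published results known to us, \eqref{eq:old} remains the weakest condition on $\phi$ for general well-separated data. The introduction of \cite{Hof18} suggests that smallness of $\phi$ should be enough. The aim of this paper is to determine the role of the logarithm.

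\subsection{Interactions between particles}

A rigid particle in an ambient flow with gradient $A$ creates a dipole field, whose gradient at distance $r$ has size $R^3|A|/r^3$. Hence the particles in one dyadic shell around a point change the velocity gradient there by a relative amount of order $\phi$. There are about $\log N$ shells between the scales $d$ and $1$, and \eqref{eq:old} says that their total effect is negligible.

Without \eqref{eq:old} the effects of the shells multiply, and the gradient can be as large as $N^{C\phi}$. This suggests that distances change by factors up to $\exp(tN^{C\phi})$. However, the amplified flow also deforms the arrangement of particles which amplifies it. We will see that the outcome of this competition depends on the model.

\subsection{Formulation of the main results}

Let $\dmin(t):=\min_{i\ne j}|X_i(t)-X_j(t)|$. We show that, on a bounded time interval, the largest value of $d/\dmin$ over all well-separated data is as follows. The constant $c$ differs between the upper and the lower bounds.
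\begin{center}
\begin{tabular}{c|c|c}
model & worst value of $d/\dmin$ & convergence to \eqref{eq:macro} is proved for\\ \hline
(NR) & $\exp(N^{c\phi})$\rule{0pt}{2.6ex} & $\phi\log N\le\kappa\log\log\log N$\\
(R) & $N^{c\phi}$ & $\phi\log N\le\kappa\log\log N$
\end{tabular}
\end{center}
In these ranges the convergence holds in the norm of \cite{Hof18}, with a rate, on all averaging scales admitted there which are not exponentially small in $1/\phi$. If $\phi\log N$ is bounded, no scale is excluded. For an arbitrary sequence $\phi\to0$, the convergence holds as long as $\dmin\ge R\lp$. The precise statements are Theorems \ref{th:main}--\ref{th:fail}.

\subsection{Interpretation of the thresholds}

The results are optimal in two senses. First, the main theorem of \cite{Hof18} remains true as stated if \eqref{eq:old} is replaced by $\sup\phi\log N<\infty$. It becomes false under any weaker condition of the form $\phi\log N\le\omega_N$ with $\omega_N\to\infty$, and in particular under $\phi\to0$ alone.

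Second, up to the value of $\kappa$, the ranges in the table end where $d/\dmin$ can become a power of $1/\phi$. Recall that $d/R=\phi^{-1/3}$. In the model (NR), the whole initial separation can be lost above the threshold, up to a power of $\lp$.

Our analysis stops when particles come that close. We do not decide whether $\rho_N$ still converges weakly afterwards, and we do not determine the best constant $\kappa$.

\subsection{Outline of the proof}

We mollify $v$ at scale $r$ with a kernel that reproduces solutions of the Stokes equations. The derivative in $r$ of the mollified field then depends only on the particles within distance $2r$. A Calder\'on--Zygmund estimate with a large exponent shows that these particles feel, on average, the gradient of the mollified field. This gives a differential inequality in $\log r$ whose coefficient is the local volume fraction. The latter is controlled by comparing the particles with an incompressible flow, in the spirit of \cite{Hau09}. The absorption argument in $L^q$ goes back to Meyers \cite{Mey63}, and Calder\'on--Zygmund estimates for sums of dipoles have been used for static suspensions in \cite{HW20,GH20,Hof21}.

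We then refine the inequality to an equation for the velocity gradient as a function of time and scale. In the model (R), the dipole field is the commutator of the ambient linear flow with a point source. The amplification can therefore be removed by a time-dependent change of frame, which saves one exponential.

For the lower bounds we increase the density in two opposite sectors, over many scales. In the model (NR) there is a choice of sectors which is invariant under the flow that it amplifies. This configuration is unstable, and we realize it by a fixed point argument. The geometry is inspired by the sector patterns used for the two-dimensional Euler equations in \cite{BC94,KS14,EJ23}.

\subsection{Organization of the paper}

Section \ref{sec:ass} contains the assumptions and the theorems. In Section \ref{sec:static} we estimate the fluid velocity at a fixed time. Section \ref{sec:dist} bounds the particle distances from below, and Section \ref{sec:conv} deduces the convergence. The examples are constructed in Section \ref{sec:opt}.

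\section{Assumptions on the initial particle configuration}\label{sec:ass}

Let $\Hs$ be the space of divergence free fields in $\dot H^1(\IR^3;\IR^3)$, and write $(\nabla v)_{ik}=\partial_kv_i$. Put $\iota=1$ in the model (NR) and $\iota=0$ in the model (R). For a matrix $A$ let
\[
\mathsf PA:=A^{\rm sym}+\iota A^{\rm skew},\qquad \mathsf MA:=5A^{\rm sym}+3\iota A^{\rm skew},
\]
and let $W_j:=\{\psi\in\Hs:\mathsf P\nabla\psi=0\text{ in }B_j\}$. The velocity in \eqref{eq:micro} is the unique $v\in\bigcap_jW_j$ with
\begin{equation}\label{eq:weak}
\int\nabla v:\nabla\psi=\frac{4\pi}{3N}\sum_je\cdot\psi(X_j)\qquad\text{for all }\psi\in\textstyle\bigcap_jW_j .
\end{equation}
As in \cite{Hof18}, we use the norm $\|h\|_{X_\beta}:=\sup_x(1+|x|^\beta)|h(x)|$. We denote by $[h]_\delta$ the function obtained by averaging $h$ over the cubes of a grid of side $\delta$. We consider sequences of configurations, indexed by $N$, with the following properties.

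\begin{enumerate}[label=\textbf{(A\arabic*)},ref=(A\arabic*),leftmargin=1.3cm]
\item\label{A1} $\dmin(0)\ge c_0d$ for a fixed $c_0\in(0,1]$.
\item\label{A2} $\phi\log N\le\kappa\,\Theta_N$, where $\Theta_N:=\log\log\log N$ in the model (NR) and $\Theta_N:=\log\log N$ in the model (R). The constant $\kappa>0$ depends only on $c_0$ and is fixed in Section \ref{sec:dist}.
\item\label{A3} $\xi\to\xi_*\in[0,\infty)$.
\item\label{A4} There are $\beta>2$, a function $\rho_0$ with $\rho_0,\nabla\rho_0\in X_\beta$, and $\delta\to0$ with $\delta/d\to\infty$, such that $\|[\rho_N(0)]_\delta-\rho_0\|_{X_\beta}\to0$.
\end{enumerate}
Apart from \ref{A2}, these are the hypotheses of \cite[Theorem 2.7]{Hof18}.

We use three facts from \cite{Hof18}. First, while the closed balls are disjoint, the $V_i$ are locally Lipschitz functions of the positions and $v\in\Hs$ depends continuously on them. Hence \eqref{eq:micro} is well posed until the first contact. (See Theorem 3.1 there; the change of variables in its proof translates each ball and applies to both models.) Second, the solution operator $S$ of the Stokes equations in $\IR^3$, which is the convolution with the Oseen tensor $\Phi$, maps $X_\beta$ boundedly to $W^{1,\infty}$ (Lemma 8.4). Third, \eqref{eq:macro} has a unique global solution, and $\rho,\nabla\rho\in L^\infty(0,T;X_\beta)$ for all $T$ (Theorem 9.2; note that $\rho_0\in L^1$ by Fatou's lemma).

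\begin{theorem}\label{th:main}
Assume \ref{A1}--\ref{A4}. Let $T,K>0$ and $\ell:=\max\{\delta,\ee^{-K/\phi}\}$. For large $N$ there is no collision in $[0,T]$, and for all $\tilde\delta\in[\ell,1]$,
\begin{equation}\label{eq:rate}
\sup_{t\le T}\big\|[\rho_N(t)]_{\tilde\delta}-\rho(t)\big\|_{X_\beta}\le C\Big(\big\|[\rho_N(0)]_\delta-\rho_0\big\|_{X_\beta}+|\xi^2-\xi_*^2|+\phi+\tilde\delta+\frac\ell{\tilde\delta}\Big),
\end{equation}
with $C$ independent of $N$ and $\tilde\delta$. The same holds if \ref{A2} is replaced by the conditions that $\phi\to0$ and $\dmin\ge R\lp$ on $[0,T]$.
\end{theorem}

If $\phi\log N\le K$, then $\ell=\delta$, so \eqref{eq:rate} gives convergence whenever $\delta\ll\tilde\delta\ll1$. This is the full conclusion of \cite[Theorem 2.7]{Hof18}.

\begin{theorem}\label{th:dist}
Assume \ref{A1} and \ref{A2}. There is $C=C(c_0)$ such that for every $T>0$, all large $N$ and all $t\le T$,
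\[
\dmin(t)\ge
\begin{cases}
c_0\,d\,\exp(-CtN^{C\phi})&\text{in the model \textup{(NR)}},\\
c_0\,d\,\ee^{-Ct}N^{-C\phi}&\text{in the model \textup{(R)}}.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{th:sharp}
There are $c,C>0$ with the following property. Let $T>0$, and let $1/\phi$ and $\phi\log N$ be larger than a constant depending on $T$. Then there are a configuration satisfying \ref{A1} with $c_0=1/2$ and a time $t\le T$ such that
\[
\dmin(t)\le
\begin{cases}
\max\{d\exp(-N^{c\phi}),\,R\lp^C\}&\text{in the model \textup{(NR)}},\\
d\max\{N^{-c\phi},\,\phi^c\}&\text{in the model \textup{(R)}}.
\end{cases}
\]
If $\phi\to0$, these configurations satisfy \ref{A3} and \ref{A4} with $\xi_*=0$ and $\rho_0=4(1-|x|)_+$.
\end{theorem}

No upper bound on $\phi\log N$ is required here. If $\phi\log N\ge c^{-1}\log\log\log N$, then $N^{c\phi}\ge\lp$, and the first bound reads $\dmin(t)\le R\lp^C$.

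\begin{theorem}\label{th:fail}
In either model, let $\phi\log N\to\infty$ with $\phi\log N=o(\Theta_N)$, and let $T>0$. There are configurations satisfying \ref{A1}--\ref{A4} and integers $n\to\infty$ with $n\delta\to0$ such that
\[
\liminf_{N\to\infty}\big\|[\rho_N]_{n\delta}-\rho\big\|_{L^\infty((0,T)\times\IR^3)}\ge1 .
\]
\end{theorem}

\section{Approximations for the velocity field $v$}\label{sec:static}

In this section the time is fixed and all constants are universal. We fix a length $b\in(R,d]$ and set
\[
L:=\frac db,\qquad \phi_b:=\frac{R^3}{b^3}=\phi L^3,\qquad q:=4+\log L .
\]
We assume, with a small universal constant $c_*$, that
\begin{equation}\label{eq:sep}
\dmin\ge8b,\qquad q\phi_b\le c_* .
\end{equation}

\subsection{Decomposition into monopoles and dipoles}

Let $u_j$ be the Stokes flow generated by the force $\frac{4\pi}{3N}e$, distributed uniformly on $\partial B_j$. By Stokes' law, $u_j=V_s:=\frac29\xi^2e$ in $B_j$. We set $u:=\sum_ju_j$ and $w:=v-u$.

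\begin{lemma}\label{lem:dec}
We have $w=\sum_jw_j$ with $w_j\in W_j^\perp$. The ambient field $a_j:=v-u_j-w_j$ solves the homogeneous Stokes equations in $B_{7b}(X_j)$, and
\begin{equation}\label{eq:faxen}
V_j=V_s+\fint_{\partial B_j}a_j .
\end{equation}
For every trace free matrix $A$ there is a matrix field $\tau_j^A$, supported in $\overline{B_j}$, such that
\begin{equation}\label{eq:tau}
w_j=S\dv\big(\mathsf MA\,\chi_{B_j}+\tau_j^A\big),\qquad\|\tau_j^A\|_{L^1}\le CR^3m_j(A),
\end{equation}
where $m_j(A):=\|\nabla a_j-A\|_{L^\infty(B_j)}$.
\end{lemma}

\begin{proof}
Let $\psi\in\Hs$. The Poincar\'e or Korn inequality and a divergence free extension give $\psi_j\in\Hs$, supported in $B_{2R}(X_j)$, with $\psi-\psi_j\in W_j$ and $\|\nabla\psi_j\|_{L^2}\le C\|\mathsf P\nabla\psi\|_{L^2(B_j)}$. By \eqref{eq:weak}, $w$ is orthogonal to $\psi-\sum_j\psi_j$. Therefore
\[
\Big|\int\nabla w:\nabla\psi\Big|\le C\|\nabla w\|_{L^2}\|\mathsf P\nabla\psi\|_{L^2(\cup_jB_j)} .
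\]
The Riesz theorem gives $w=S\dv\tau$ with $\tau=\mathsf P\tau\in L^2(\cup_jB_j)$. We set $w_j:=S\dv(\tau\chi_{B_j})\in W_j^\perp$. The flow generated by any uniform force on $\partial B_j$ belongs to $W_j$. Hence $\fint_{\partial B_j}w_j=0$, which proves \eqref{eq:faxen}.

The same argument applies to a single ball and any $g\in W_j^\perp$. Taking also $\psi=g$, we find $g=S\dv\tau'$ with $\tau'$ supported in $\overline{B_j}$ and $\|\tau'\|_{L^2}\le C\|\nabla g\|_{L^2}\le C\|\mathsf P\nabla g\|_{L^2(B_j)}$. We use this for $g=w_j-S\dv(\mathsf MA\chi_{B_j})$. For trace free $M$, the gradient of $S\dv(M\chi_{B_j})$ in $B_j$ is $-\frac15M^{\rm sym}-\frac13M^{\rm skew}$; this is the classical solution for a sphere in a linear flow \cite{KK91}. Since $\mathsf P\nabla w_j=-\mathsf P\nabla a_j$ in $B_j$, we get $\mathsf P\nabla g=\mathsf P(A-\nabla a_j)$ there, and \eqref{eq:tau} follows.
\end{proof}

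We abbreviate $m_j:=m_j(0)$ and $\tau_j:=\tau_j^0$.

\subsection{Estimates for the mollified velocity}

Fix a radial $\eta\in C_c^\infty(B_1(0))$ with $\int\eta=1$ and $\int|x|^2\eta=0$. Let $\eta_r:=r^{-3}\eta(\cdot/r)$ and $h^r:=\eta_r*h$. If $h$ is biharmonic in $B_r(x)$, in particular if it is a Stokes flow there, then $h^r(x)=h(x)$. Consequently $\Phi^r=r^{-1}\Phi^1(\cdot/r)$ is smooth and
\begin{equation}\label{eq:local}
\Phi^r=\Phi\quad\text{outside }B_r(0).
\end{equation}
By \eqref{eq:tau} and $1/(Nb^2)=L^2d$, we have for $r\ge b$
\begin{equation}\label{eq:own}
r^{-1}|(u_j+w_j)^r|+|\nabla(u_j+w_j)^r|\le C(\phi_bm_j+L^2d).
\end{equation}
In the disjoint balls $\hat B_j:=B_{2b}(X_j)$ we have $a_j=a_j^b=v^b-(u_j+w_j)^b$. Since $\nabla a_j-A=\eta_b*(\nabla a_j-A)$ in $B_j$, this yields
\begin{equation}\label{eq:mj}
m_j(A)\le C\fint_{\hat B_j}\big(|\nabla v^b-A|+\phi_b|\nabla v^b|\big)+CL^2d .
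\end{equation}
Here we first took $A=0$ and absorbed the term $C\phi_bm_j$.

For $r\ge b$ we define
\begin{gather*}
D(r):=\sup_x\frac{\#\{j:X_j\in B_r(x)\}}{Nr^3},\qquad \gamma(r):=L^2d+\int_b^rD(r')\dd r',\\
G(r):=\|\nabla v^r\|_{L^\infty},\qquad H(r):=G(r)+\gamma(r).
\end{gather*}
By \eqref{eq:sep},
\begin{equation}\label{eq:crude}
D(r)\le\min\{CL^3,r^{-3}\},\qquad\gamma(r)\le CL^3r .
\end{equation}

\begin{proposition}\label{pro:static}
For $r\ge b$, $k=0,1,2$ and all $i$,
\begin{gather}
r^k\|\partial_r\nabla^ku^r\|_{L^\infty}\le CrD(r),\qquad r^k\|\partial_r\nabla^kw^r\|_{L^\infty}\le C\phi D(r)^{1-1/q}H(r),\label{eq:zoom}\\
|V_i-V_s-v^r(X_i)|\le CrH(r),\label{eq:vel}\\
H(r)\le C\gamma(\infty)\exp\Big(C\phi\int_r^\infty D(r')^{1-1/q}\frac{\dd r'}{r'}\Big).\label{eq:H}
\end{gather}
Moreover, for $x\in\IR^3$ and $A=\nabla v^r(x)$,
\begin{equation}\label{eq:osc}
\frac1{Nr^3}\sum_{X_j\in B_{2r}(x)}m_j(A)\le CD(r)^{1-1/q}\big(q\phi_bH(r)+\gamma(r)+r\|\nabla^2v^r\|_{L^\infty}\big).
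\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:local}, $\partial_r\nabla^k\Phi^r$ vanishes outside $B_r(0)$ and is bounded by $Cr^{-2-k}$. This gives the estimate for $u^r$ in \eqref{eq:zoom}. In particular $\|\nabla u^b-\nabla u^r\|_{L^\infty}\le C\gamma(r)$.

\step{Step 1. A local $L^q$-estimate.} Let $\|h\|_{q,r}:=\sup_x(\fint_{B_r(x)}|h|^q)^{1/q}$. We claim that
\begin{equation}\label{eq:Lq}
\|\nabla v^b\|_{q,r}\le CH(r),\qquad\|\nabla v^b-\nabla v^r\|_{q,r}\le C\big(q\phi_bH(r)+\gamma(r)\big).
\end{equation}
Fix $x$. Let $\tau:=\sum\tau_j$ and $m:=\sum m_j\chi_{\hat B_j}$, where both sums run over $X_j\in B_{3r}(x)$. By \eqref{eq:local},
\[
w^b-w^r=S\dv(\tau^b-\tau^r)\quad\text{in }B_r(x).
\]
By \eqref{eq:tau}, $|\tau^b|\le C\phi_bm$ and $|\tau^r|\le C\phi_br^{-3}\chi_{B_{4r}(0)}*m$. By \eqref{eq:mj} and Jensen's inequality, $\|m\|_{L^q}\le Cr^{3/q}(\|\nabla v^b\|_{q,r}+L^2d)$. The Calder\'on--Zygmund operator $\nabla S\dv$ has norm at most $Cq$ on $L^q$ for $q\ge2$, see \cite[Chapter II]{Ste70}. Thus
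\[
\|\nabla v^b-\nabla v^r\|_{q,r}\le Cq\phi_b\|\nabla v^b\|_{q,r}+C\gamma(r).
\]
Since $\nabla v^b$ is bounded and $q\phi_b\le c_*$, absorption gives \eqref{eq:Lq}.

\step{Step 2. Sums over the particles.} The choice of $q$ ensures $L^{3/q}\le\ee^3$. Hence H\"older's inequality gives, for any $h$,
\[
\frac1{Nr^3}\sum_{X_j\in B_{2r}(x)}\fint_{\hat B_j}|h|\le CD(r)^{1-1/q}\Big(L^3\fint_{B_{4r}(x)}|h|^q\Big)^{1/q}\le CD(r)^{1-1/q}\|h\|_{q,r}.
\]
Together with \eqref{eq:mj} and \eqref{eq:Lq}, this proves \eqref{eq:osc}. It also proves the second part of \eqref{eq:zoom}, because $r^k|\partial_r\nabla^kw^r(x)|\le Cr^{-3}R^3\sum_{X_j\in B_{2r}(x)}m_j$. Since $G(r)\to0$ as $r\to\infty$, \eqref{eq:H} follows from \eqref{eq:zoom} with $k=1$ and Gronwall's inequality.

\step{Step 3. The particle velocities.} By \eqref{eq:faxen} and \eqref{eq:own},
\begin{equation}\label{eq:velb}
|V_i-V_s-v^b(X_i)|\le Cb\big(\phi_b^{1/3}m_i+L^2d\big).
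\end{equation}
By \eqref{eq:mj} and \eqref{eq:Lq}, $bm_i\le Cb(r/b)^{3/q}H(r)\le CrH(r)$. Morrey's inequality with exponent $4$ gives $|v^b-\eta_r*v^b|\le CrH(r)$. Finally, $|\eta_r*v^b-v^r|=|\eta_b*v^r-v^r|\le CbG(r)$. This proves \eqref{eq:vel}.
\end{proof}

\section{Estimates for the particle distances}\label{sec:dist}

From now on constants may depend on $c_0$. We usually suppress the time in $D$, $\gamma$, $G$ and $H$.

\subsection{The density and the velocity gradient at a given scale}

\begin{proposition}\label{pro:apriori}
There is $C_1=C_1(c_0)\ge1$ with the following property. Let $\ell\in[d,1]$ and
\[
\Gamma:=C_1\ell^{-C_1\phi},\qquad\ell':=\ell\,\ee^{2\Gamma T}.
\]
Assume \ref{A1}, that \eqref{eq:sep} holds on $[0,T]$, and that
\begin{equation}\label{eq:hyp}
\phi_b\Gamma T\le1,\qquad L^3\ell'\le1 .
\end{equation}
Then, on $[0,T]$,
\begin{equation}\label{eq:apriori}
D(r)\le C\quad\text{for }r\ge\ell',\qquad H(r)\le C_1\max\{1,r^{-C_1\phi}\}\le\Gamma\quad\text{for }r\ge\ell .
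\end{equation}
If $\ell=d$, then also $H(r)\le C\Gamma$ for all $r\ge b$.
\end{proposition}

\begin{proof}
Let $t_1\le T$ be such that either $t_1=0$ or $G(\ell)\le2\Gamma$ on $[0,t_1]$. We prove \eqref{eq:apriori} on $[0,t_1]$. This suffices, since $G(\ell)$ is continuous in time. The constants $C$ below do not depend on $C_1$.

Let $\Psi_t$ be the flow of $V_s+v^\ell$. By \eqref{eq:crude} and \eqref{eq:hyp}, $\gamma(\ell')\le C$. Thus \eqref{eq:vel} gives
\[
\frac{\mathrm d}{\mathrm dt}|X_i-\Psi_t(y)|\le2\Gamma|X_i-\Psi_t(y)|+C\Gamma\ell .
\]
Hence $\Psi_t(B_{c_0d/2}(X_i(0)))\subset B_{C\ell'}(X_i(t))$. These images are disjoint by \ref{A1}, and $\Psi_t$ preserves volume. Therefore $D(r)\le C$ for $r\ge\ell'$.

Using \eqref{eq:crude} on $[\ell,\ell']$ and on $[1,\infty)$, we deduce $\gamma(\infty)\le C$ and, for $r\ge\ell$,
\[
\phi\int_r^\infty D(r')^{1-1/q}\frac{\dd r'}{r'}\le C\phi\Big(1+\log_+\frac1r\Big)+C\phi_b\log\frac{\ell'}\ell\le C\phi\log_+\frac1r+C .
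\]
Now \eqref{eq:H} gives \eqref{eq:apriori} if $C_1$ is large. If $\ell=d$, the scales in $[b,d]$ add at most $C\phi_b\log L\le C$ to the last integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dist} for the model \textup{(NR)}]
We take $\ell=d$ and $L=(\log N)^{1/4}$. Then $\phi_b\le(\log N)^{-1/5}$ for large $N$. If $\kappa\le1/C_1$, then $\Gamma=C_1N^{C_1\phi/3}\le C_1(\log\log N)^{1/3}$. Hence Proposition \ref{pro:apriori} applies as long as $t\le T$ and $\dmin\ge8b$. By \eqref{eq:vel} with $r=b$,
\[
|V_i-V_j|\le C\Gamma|X_i-X_j| .
\]
Thus $\dmin(t)\ge c_0d\,\ee^{-C\Gamma t}$. For large $N$ this exceeds $16b$ on $[0,T]$, so the estimate holds up to time $T$.
\end{proof}

\subsection{An equation for the velocity gradient across scales}

We stay in the setting of Proposition \ref{pro:apriori}, with $\phi$ small. By \eqref{eq:zoom} and \eqref{eq:apriori},
\begin{equation}\label{eq:slow}
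\|r\partial_r\nabla v^r\|_{L^\infty}+r\|\nabla^2v^r\|_{L^\infty}\le C\phi\Gamma\qquad\text{for }\ell'\le r\le\phi^2 .
\end{equation}
For the second term we integrated from $r$ to $\infty$ and used $r|\!\log r|\le C\phi$.

Let $Z(t)$ be the position of one fixed particle. We define
\[
Y_j:=X_j-Z,\qquad A_r:=\nabla v^r(Z),\qquad\langle\psi\rangle_r:=\frac{4\pi}{3Nr^3}\sum_j\psi(Y_j/r).
\]
With $\mathcal D\psi:=3\psi+x\cdot\nabla\psi$ we have $-r\partial_r\langle\psi\rangle_r=\langle\mathcal D\psi\rangle_r$. For trace free $A$, differentiation of the Oseen tensor gives
\begin{equation}\label{eq:dipole}
\mathsf w_A:=S\dv(\mathsf MA\,\delta_0)=-\frac{15}{8\pi}\frac{(x\cdot Ax)\,x}{|x|^5}-\frac{3\iota}{4\pi}\frac{A^{\rm skew}x}{|x|^3}.
\end{equation}
The kernel $\mathsf K_A:=\nabla(\eta*\mathsf w_A)$ is smooth and even. Outside the unit ball it equals $\nabla\mathsf w_A$, which is homogeneous of degree $-3$. Hence $\mathcal D\mathsf K_A$ vanishes there.

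\begin{lemma}\label{lem:scale}
For $\ell'/\phi\le r\le\phi^3$ and $t\le T$,
\begin{gather}
|\dot Y_j-A_rY_j|\le C\phi\lp\,\Gamma\,(|Y_j|+r)\qquad\text{if }|Y_j|\le r/\phi,\label{eq:lin}\\
-r\partial_rA_r=\phi\,\langle\mathcal D\mathsf K_{A_r}\rangle_r+O\big(\phi\,\phi_b\lp\,\Gamma\big).\label{eq:scale}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:vel}, $\dot Y_j=v^{\phi r}(X_j)-v^{\phi r}(Z)+O(\phi r\Gamma)$. By \eqref{eq:slow}, both $A_r$ and the values of $\nabla v^{\phi r}$ in $B_{r/\phi}(Z)$ differ from $A_{r/\phi}$ by at most $C\phi\lp\Gamma$. This proves \eqref{eq:lin}.

To compute $-r\partial_r\nabla v^r(Z)$ at a given $r$, we use \eqref{eq:tau} with the fixed matrix $A=A_r$. The terms $\mathsf MA\chi_{B_j}$ contribute
\[
\sum_jr^{-3}\int_{B_j}\mathcal D\mathsf K_A\Big(\frac{y-Z}r\Big)\dd y=\phi\langle\mathcal D\mathsf K_A\rangle_r+O(\phi\Gamma R/r).
\]
The contribution of $u$ is $O(r)$ by \eqref{eq:zoom}. That of the $\tau_j^A$ is at most $C\phi(q\phi_b\Gamma+L^3r+\phi\Gamma)$, by \eqref{eq:osc}, \eqref{eq:crude} and \eqref{eq:slow}. We conclude by $R/r\le\phi\le\phi_b$, $r\le\phi^3$ and $q\le C\lp$.
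\end{proof}

\subsection{Freely rotating particles}

\begin{proof}[Proof of Theorem \ref{th:dist} for the model \textup{(R)}]
If $\phi\log N\le1$, the proof given for (NR) applies and yields the claim. So let $\phi\log N\ge1$. Again we take $\ell=d$ and $L=(\log N)^{1/4}$, so that $\phi_b\le(\log N)^{-1/5}$. We choose $\kappa$ so small that $\Gamma$, and each of the finitely many factors $N^{C\phi}$ below, is at most $(\log N)^{1/200}$ for large $N$. Then $\ell'\le N^{-1/4}$, and Proposition \ref{pro:apriori} applies as long as $t\le T$ and $\dmin\ge8b$. Let $r_1:=\ell'/\phi$.

\step{Step 1. The commutator structure.} Let $\zeta(x):=\frac5{8\pi}x/|x|^3$. Since $\iota=0$, \eqref{eq:dipole} can be written as
\[
\mathsf w_A=(Ax\cdot\nabla)\zeta-A\zeta\qquad\text{for }x\ne0 .
\]
As $\zeta$ is harmonic, $\mathsf J:=\nabla(\eta*\zeta)$ equals $\nabla\zeta$ outside the unit ball. Therefore
\[
\mathsf K_A=(Ax\cdot\nabla)\mathsf J+\mathsf JA-A\mathsf J+\mathsf R_A,
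\]
where $\mathsf R_A$ is smooth and linear in $A$. Both $\mathsf R_A$ and $\mathcal D\mathsf J$ vanish outside the unit ball. For $r_1\le r\le\phi^3$ we set
\[
Q_r:=\phi\langle\mathcal D\mathsf J\rangle_r=O(\phi),\qquad\hat A_r:=A_r-\phi\langle\mathsf R_{A_r}\rangle_r=A_r+O(\phi|A_r|).
\]
The operators $\mathcal D$ and $Ax\cdot\nabla$ commute. Thus \eqref{eq:lin} and \eqref{eq:slow} give
\begin{align*}
\partial_tQ_r&=\phi\langle\mathcal D(A_rx\cdot\nabla)\mathsf J\rangle_r+O(\phi^2\lp\Gamma),\\
-r\partial_r\big(\phi\langle\mathsf R_{A_r}\rangle_r\big)&=\phi\langle\mathcal D\mathsf R_{A_r}\rangle_r+O(\phi^2\Gamma).
\end{align*}
Hence \eqref{eq:scale} becomes
\[
-r\partial_r\hat A_r=\partial_tQ_r+Q_r\hat A_r-\hat A_rQ_r+E_r,\qquad|E_r|\le C\phi\,\phi_b\lp\,\Gamma .
\]

\step{Step 2. Change of frame.} For each $t$, solve $-r\partial_rU_r=Q_rU_r$ with $U_{\phi^3}=I$. In operator norm, $|U_r|,|U_r^{-1}|\le N^{C\phi}$. A direct computation shows that
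\[
\tilde A_r:=U_r^{-1}\hat A_rU_r-U_r^{-1}\partial_tU_r\qquad\text{satisfies}\qquad-r\partial_r\tilde A_r=U_r^{-1}E_rU_r .
\]
By \eqref{eq:apriori}, $|\tilde A_{\phi^3}|\le C$. Consequently
\[
|\tilde A_{r_1}|\le C+CN^{C\phi}(\phi\log N)\,\phi_b\lp\,\Gamma\le C .
\]

\step{Step 3. Close pairs.} Suppose $0<|Y_j|\le d$. By \eqref{eq:mj}, $m_i\le CH(b)\le C\Gamma$ for all $i$. We use \eqref{eq:velb}, then \eqref{eq:zoom} and \eqref{eq:crude} on $[b,r_1]$, and then \eqref{eq:slow}. This gives
\[
|\dot Y_j-\hat A_{r_1}Y_j|\le C\Big(\phi_b^{1/3}\Gamma+\phi_b\Gamma\log\frac{r_1}b+L^3r_1\Big)|Y_j|\le(\log N)^{-1/20}|Y_j|,
\]
because $\log(r_1/b)\le2\Gamma T+2\lp$. So $y:=U_{r_1}^{-1}Y_j$ satisfies $|\dot y|\le C|y|$ while $|Y_j|\le d$. We integrate from the last time at which $|Y_j|\ge c_0d$ and obtain $|Y_j(t)|\ge c_0d\,\ee^{-Ct}N^{-C\phi}$. The particle $Z$ was arbitrary, and this bound exceeds $16b$ for large $N$. Hence it holds up to time $T$.
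\end{proof}

\section{Convergence to the macroscopic equation}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{th:main}]
Here constants may also depend on $T$, $K$, $\xi_*$, $\beta$ and $\rho_0$.

\step{Step 1. Uniform bounds above the scale $\ell$.} The proof of Theorem \ref{th:dist} shows that \ref{A2} implies $\dmin\ge8d(\log N)^{-1/4}\ge R\lp$ on $[0,T]$. It therefore suffices to prove the last assertion of the theorem.

If $\phi\log N\le1$, then \ref{A2} holds and we take $b=d(\log N)^{-1/4}$. Otherwise we take $b=R\lp/8$, so that $L^3\le1/\phi\le\log N$. In both cases $\dmin\ge8b$ and $q\phi_b\to0$. Moreover $L^3\ell_0\to0$ for $\ell_0:=\max\{d,\ee^{-K/\phi}\}\le\ell$. Proposition \ref{pro:apriori} applies at the scale $\ell_0$ with $\Gamma\le C$. Thus, on $[0,T]$,
\begin{equation}\label{eq:unif}
H(r)\le C,\qquad D(r)\le C\min\{1,r^{-3}\}\qquad\text{for }r\ge\ell .
\end{equation}

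\step{Step 2. An intermediate density.} Let $\Psi_t$ be the flow of $V_s+v^\ell$, and let
\[
\tilde\rho(t):=[\rho_N(0)]_\delta\circ\Psi_t^{-1}=\sum_j\tilde\rho_j(t),\qquad\tilde\rho_j(t):=\phi^{-1}[\chi_{B_j(0)}]_\delta\circ\Psi_t^{-1}.
\]
Then $\tilde\rho$ is bounded in $L^1\cap L^\infty$, and $\tilde\rho_j$ has mass $4\pi/(3N)$. By \eqref{eq:vel}, \eqref{eq:unif} and Gronwall's inequality,
\begin{equation}\label{eq:supp}
\operatorname{supp}\tilde\rho_j(t)\subset B_{C\ell}(X_j(t)).
\end{equation}
Since $|\nabla\Phi^\ell(x)|\le C(\ell+|x|)^{-2}$, it follows that $|u^\ell-\Phi^\ell*(\tilde\rho e)|\le C\ell$. Also $\|\Phi^\ell-\Phi\|_{L^1}\le C\ell^2$, and $|w^\ell|\le C\phi$ by \eqref{eq:zoom} with $k=0$ and \eqref{eq:unif}. Hence
\begin{equation}\label{eq:cons}
\|v^\ell-S(\tilde\rho e)\|_{L^\infty}\le C(\ell+\phi).
\end{equation}
In particular $\Psi_t$ moves points by at most $C$. So does the flow $\Psi^*_t$ of \eqref{eq:macro}.

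\step{Step 3. Stability.} Let $I_0:=\|[\rho_N(0)]_\delta-\rho_0\|_{X_\beta}$. Using $\nabla\rho_0\in X_\beta$, the Lipschitz bound for $v_*$ and \eqref{eq:cons}, we obtain
\begin{align*}
\|\tilde\rho(t)-\rho(t)\|_{X_\beta}&\le CI_0+C\|\Psi_t^{-1}-(\Psi^*_t)^{-1}\|_{L^\infty}\\
&\le C\big(I_0+|\xi^2-\xi_*^2|+\ell+\phi\big)+C\int_0^t\|\tilde\rho-\rho\|_{X_\beta}\dd t' .
\end{align*}
Gronwall's inequality removes the last term.

Let $Q$ be a cube of side $\tilde\delta$ containing $x$. By \eqref{eq:supp}, only particles within distance $C\ell$ of $\partial Q$ contribute to $\int_Q(\rho_N-\tilde\rho)$. Their mass is bounded by the integral of $\tilde\rho$ over a $2C\ell$-neighborhood of $\partial Q$, hence by $C\ell\tilde\delta^2/(1+|x|^\beta)$. Thus $\|[\rho_N-\tilde\rho]_{\tilde\delta}\|_{X_\beta}\le C\ell/\tilde\delta$. Since $\|[\rho]_{\tilde\delta}-\rho\|_{X_\beta}\le C\tilde\delta$, \eqref{eq:rate} follows.
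\end{proof}

\section{Optimality of the estimates}\label{sec:opt}

\subsection{Configurations that amplify the velocity gradient}

Let $\rho_0:=4(1-|x|)_+$, which has mass $4\pi/3$, and let $v_0:=S(\rho_0e)$. We write $x=(x',x_3)$ and assume that $e$ lies in the plane $\{x_3=0\}$. Let $z$ be a fixed point of this plane with $|z|\ge4$. For large $|z|$, with $\hat z=z/|z|$,
\begin{equation}\label{eq:far}
\nabla v_0(z)=\frac{\hat z\otimes e-e\otimes\hat z+(\hat z\cdot e)(I-3\hat z\otimes\hat z)}{6|z|^2}+O(|z|^{-3}).
\end{equation}
Throughout this section $\phi$ is small, and constants may depend on $z$. The construction involves numbers $\mu\in(0,1]$ and $\Sigma\ge1$ such that
\begin{equation}\label{eq:Sigma}
\Sigma/\mu\le c_1\min\{\phi\log N,\lp\}
\end{equation}
with a small constant $c_1$. It also involves an angle $\alpha\in(0,\pi/2)$ and a function $f\colon[0,\Sigma]\to\IR$ with $1\le f+\alpha\le3$ and $\operatorname{Lip}f\le\phi^{-1/10}$. We extend $f$ by constants to $\IR$ and parametrize the scales by
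\[
r(\sigma):=\phi^3\ee^{-\sigma/(\mu\phi)} .
\]
Let $\mathcal S(\vartheta_1,\vartheta_2)$ be the set of $y\in\IR^3$ such that the polar angle of $y'$ lies in $(\vartheta_1,\vartheta_2)+\pi\IZ$. The density
\[
\varrho_\sigma:=\pi\mu\Big(1+\chi_{\mathcal S(-\alpha,f(\sigma))}-\frac{f(\sigma)+\alpha}\pi\Big)\in[c\mu,2\pi\mu]
\]
has mean $\pi\mu$ on every circle around the $y_3$-axis. With $y=x-z$, the initial configuration consists of three parts.

\step{The amplifier.} Let $h:=(2/(3\pi\mu))^{1/3}d$. Consider the circles $\{|y'|=jh,\ y_3=lh\}$ with integers $j\ge1$ and $l$ that lie in $\{\phi\,r(\Sigma)\le|y|\le\phi^2\}$. On each of them, define $\sigma$ by $r(\sigma)=|y|$, and place $j$ particles at the quantiles $(k-\frac12)/j$, $1\le k\le j$, of $\varrho_\sigma$, counted from the angle $0$. The ring of square cross-section $h\times h$ around the circle has $\varrho_\sigma$-mass $4\pi j/(3N)$. So each particle lies in a cell of diameter at most $Ch$ which has the same mass as the particle. The polar angles of the particles are uniformly Lipschitz functions of $f(\sigma)$.

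\step{The core.} This is a $d$-separated subset of $\{|y|\le\phi\,r(\Sigma)/2\}$, to be specified. It contains $y=0$, and $Z(t)$ is the trajectory of that particle.

\step{The cloud.} On each line $\{x'\}\times\IR$ with $x'\in d\IZ^2$, place a particle at each point with $|x|<1$ and $\frac{3(1-\phi)}{4\pi}\int_0^{x_3}\rho_0(x',s)\dd s\in d(\IZ+\frac12)$. This uses $(1-\phi)N+O(N^{2/3})$ particles, while the amplifier and the core use $O(\phi^6N)$. Place the remaining particles, about $\phi N$ of them, on a lattice of spacing $c\,d\phi^{-1/3}$ in $\{3/2<|x|<2\}$, symmetrically in $x_2$ and in $x_3$.

\smallskip
The configuration satisfies \ref{A1} with $c_0=1/2$. The averages of the cloud at scale $\delta$ differ from $\rho_0$ by $O(\phi+\delta+d/\delta)$. Hence \ref{A4} holds with $\delta=\phi$ if $\phi\to0$. Also $\xi^2=d^2\phi^{-1/3}$ is small, since $d\le\ee^{-1/\phi}$.

All our configurations are symmetric in $x_3$. By uniqueness this persists in time. Thus $A(t,\sigma):=A_{r(\sigma)}(t)$ has the form
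\[
A=\begin{pmatrix}p_1&p_2-\omega&0\\p_2+\omega&-p_1&0\\0&0&0\end{pmatrix}+p_3\operatorname{diag}(1,1,-2),
\]
and we identify it with $(p_1,p_2,\omega,p_3)$. Let $F_\sigma(t,t')$ be the propagator of $\dot y=A(t,\sigma)y$. It has determinant one, and the polar angle of $y'$ evolves by
\begin{equation}\label{eq:angle}
\dot\vartheta=\omega+p_2\cos2\vartheta-p_1\sin2\vartheta .
\end{equation}
With $n_\vartheta=(\cos\vartheta,\sin\vartheta,0)$ and $n_\vartheta^\perp=(-\sin\vartheta,\cos\vartheta,0)$, we define
\[
\mathcal B_\vartheta A:=\big(5(p_1\cos2\vartheta+p_2\sin2\vartheta)\,n_\vartheta+3\iota\omega\,n_\vartheta^\perp\big)\otimes n_\vartheta^\perp .
\]
In coordinates,
\begin{equation}\label{eq:B}
(\mathcal B_{-\vartheta}-\mathcal B_\vartheta)A=\sin2\vartheta\,\big(5p_1\cos2\vartheta,\ 3\iota\omega-5p_2\cos2\vartheta,\ 5p_2,\ 0\big).
\end{equation}

We use Proposition \ref{pro:apriori} with $\ell:=r(\Sigma)\ee^{-1/\phi}$ and $T\le T_0$, where $T_0\le1$ is a small constant. If $c_1$ is small, \eqref{eq:Sigma} gives
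\[
\ell\ge d,\qquad\Gamma\le\ee^{C\Sigma/\mu}\le\phi^{-1/100},\qquad\ell'\le\phi^4r(\Sigma).
\]
Given $b\in(R,d]$, we set
\[
\eps:=\mu^{-1}\big(\phi_b\lp+\phi^{1/6}\big)\Gamma,\qquad\Lambda:=\phi^{-7/20},\qquad r_c:=\phi^2r(\Sigma).
\]
If $\eps$ is small, then $q\phi_b\le c_*$ and \eqref{eq:hyp} hold. We call $\sigma\in[0,\Sigma]$ \emph{admissible} if $|F_\sigma(t,t')|\le\Lambda$ for all $t,t'\in[0,T]$.

\begin{lemma}\label{lem:amp}
Assume that $\eps$ is small and that $\dmin\ge8b$ on $[0,T]$. Then the following holds for $t\le T$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|A(t,0)-\nabla v_0(z)|\le C(t+\phi^{1/2})$.
\item Let $\sigma$ be admissible, and let $r=r(\sigma)$. If $\sigma=\Sigma$, we also allow $r=r_c$. If $|Y_j(t)|\le3r$ or $|F_\sigma(t,0)Y_j(0)|\le3r$, then $|Y_j(t)-F_\sigma(t,0)Y_j(0)|\le\phi^{1/4}r$.
\item Let $\sigma$ be admissible, and let $\vartheta_1,\vartheta_2$ solve \eqref{eq:angle} with initial values $-\alpha$ and $f(\sigma)$. Then
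\begin{equation}\label{eq:ODE}
\partial_\sigma A=\big(\mathcal B_{\vartheta_1(t)}-\mathcal B_{\vartheta_2(t)}\big)A+O(\eps).
\end{equation}
\item Let $\Sigma$ be admissible, and let the core consist of at most three particles in $\{|y|\le d\}$. Then the difference $Y$ of any two of their positions satisfies $|\dot Y-A(t,\Sigma)Y|\le C\eps|Y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:apriori}, $H(r)\le C$ for $r\ge\phi^3$. So \eqref{eq:zoom} gives $A(t,0)=\nabla u^\phi(Z)+O(\phi\lp)$ and $|v^1|\le C$. By \eqref{eq:vel}, all particle velocities are bounded. Thus $Z$ stays at distance at least $1$ from the cloud, whose contribution to $\nabla u^\phi(Z)$ is $\nabla v_0(z)+O(t+\phi)$. The other particles contribute $O(\phi^6\phi^{-2})$.

(ii) Estimate \eqref{eq:lin} holds with $A(t,\sigma)$ in place of $A_r$; for $r=r_c$ this follows from \eqref{eq:slow}. On a time interval where $|Y_j|\le4\Lambda r$, Duhamel's formula gives
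\[
|Y_j(t_2)-F_\sigma(t_2,t_1)Y_j(t_1)|\le C\phi\lp\,\Gamma\Lambda^2r\le\phi^{1/4}r .
\]
In the first case, the solution of the linear equation through $Y_j(t)$ is bounded by $3\Lambda r$ on $[0,t]$. In the second case, this holds for the solution through $Y_j(0)$. By continuity, $|Y_j|\le4\Lambda r$ on all of $[0,t]$.

(iii) Let $r=r(\sigma)$, $F=F_\sigma(t,0)$, and let $\psi$ be $1$-Lipschitz and vanish outside the unit ball. By (ii) and $D\le C$,
\[
\langle\psi\rangle_r=\frac{4\pi}{3Nr^3}\sum_j\psi(FY_j(0)/r)+O(\phi^{1/4}).
\]
Only particles with $|Y_j(0)|\le\Lambda r$ contribute, and those with $|Y_j(0)|\le2\phi r$ contribute $O(\phi^3)$. On the circles with $\phi r\le|y|\le2\Lambda r$, the value of $f$ differs from $f(\sigma)$ by at most $\phi^{9/10}\lp$. So each particle there lies within distance $C(h+\phi^{9/10}\lp\Lambda r)$ of all points of the corresponding cell for $\varrho_\sigma$. After applying $F/r$, this distance is at most $\phi^{1/6}$. Since $\varrho_\sigma$ is homogeneous of degree zero and $\det F=1$,
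\[
\langle\psi\rangle_r=\int\psi\,\varrho+O(\phi^{1/6}),\qquad\varrho:=\varrho_\sigma\circ F^{-1}=\text{const}+\pi\mu\,\chi_{\mathcal S(\vartheta_1(t),\vartheta_2(t))}.
\]
It remains to compute $\int\varrho\,\mathcal D\mathsf K_A$. Integration of \eqref{eq:dipole} gives
\[
\int_\IR\mathsf w_A\dd x_3=-\frac1{2\pi|x'|}(\mathcal B_\vartheta A)\,n_\vartheta^\perp,
\]
where $\vartheta$ is the polar angle of $x'$. A field $|x'|^{-1}W(\vartheta)$ has the gradient $\partial_\vartheta(W\otimes n_\vartheta^\perp)$ at $|x'|=1$. Since $x\cdot\nabla\varrho=0$, the divergence theorem in the cylinder $\{|x'|<1\}$ yields
\[
\int\varrho\,\mathcal D\mathsf K_A=\int_{\{|x'|=1\}}\varrho\,\nabla\mathsf w_A=-\frac1{2\pi}\int_0^{2\pi}\varrho\,\partial_\vartheta\mathcal B_\vartheta A\dd\vartheta=\mu\big(\mathcal B_{\vartheta_1}-\mathcal B_{\vartheta_2}\big)A .
\]
Now \eqref{eq:ODE} follows from \eqref{eq:scale}, because $-r\partial_r=\mu\phi\,\partial_\sigma$.

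(iv) By (ii), the core stays in $B_{r_c/2}(Z)$ and no other particle enters $B_{3r_c}(Z)$. Let $g$ be the sum of $u_j+w_j$ over the other particles. Then $g=g^{r_c}$ in $B_{r_c}(Z)$. Let $m$ be the largest $m_j$ in the core. By \eqref{eq:own} and \eqref{eq:slow},
\[
|\nabla g-A(t,\Sigma)|\le C(\phi\lp\Gamma+\phi_bm+L^2d)\quad\text{in }B_{r_c}(Z).
\]
If $i\ne j$, then $u_j+w_j=(u_j+w_j)^b$ in $B_i$. So \eqref{eq:own} also gives $b^{-1}|a_i-g|+|\nabla a_i-\nabla g|\le C(\phi_bm+L^2d)$ in $B_i$ for $i$ in the core. By absorption, $m\le C\Gamma$. The claim follows from \eqref{eq:faxen} and $L^2d\le\phi$.
\end{proof}

\subsection{Exponential growth in both models}\label{sec:exp}

We choose $e=e_1$, $z=-|z|e_1$ with $|z|$ large, $\alpha=f=\pi/4$ and $b=d\phi^{1/6}$. Then $\eps\le\phi^{1/10}$. By \eqref{eq:far}, the coordinate $p_1$ of $\nabla v_0(z)$ is positive. The core will be symmetric in $x_2$ and $x_3$, so that $p_2=\omega=0$. Fix $T\le T_0$ and assume $\dmin\ge8b$ on $[0,T]$.

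Let $\lambda(t,\sigma):=\int_0^tp_1\dd t'$. By \eqref{eq:angle}, $\vartheta_1=-\vartheta_2$ and $\tan\vartheta_2=\ee^{-2\lambda}$. For admissible $\sigma$, \eqref{eq:ODE} and \eqref{eq:B} give $\partial_\sigma p_1=-\frac52\partial_t\sin2\vartheta_2+O(\eps)$ and $\partial_\sigma p_3=O(\eps)$. Integrating in time, we find
\begin{equation}\label{eq:lambda}
\partial_\sigma\lambda=\frac52\Big(1-\frac1{\cosh2\lambda}\Big)+O(\eps).
\end{equation}
Hence $|F_\sigma|\le C\ee^{6\sigma}\le\Lambda/2$ if all values in $[0,\sigma]$ are admissible. By continuity, every $\sigma\le\Sigma$ is admissible. By Lemma \ref{lem:amp}(i), $\lambda(T,0)\ge cT$ for small $\phi$. Then \eqref{eq:lambda} implies, for $\phi$ small depending on $T$,
\begin{equation}\label{eq:growth}
\lambda(T,\Sigma)\ge2\Sigma-C_T .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sharp} for the model \textup{(R)}]
Take $\mu=1$, equality in \eqref{eq:Sigma}, and the core $\{0,\pm de_2\}$. If $\dmin\le8d\phi^{1/6}$ at some time in $[0,T]$, we are done. Otherwise, let $Y$ be the difference of the two outer core particles. It stays parallel to $e_2$ by symmetry. By Lemma \ref{lem:amp}(iv) and \eqref{eq:growth}, $|Y(T)|\le C_Td\,\ee^{-2\Sigma}\le d\,\ee^{-\Sigma}$ for large $\Sigma$.
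\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fail}]
We may assume $T\le T_0$. Fix an integer $n$, and let $\mu=1/n$. Let $\Sigma$ be a large constant, depending on $n$ and $T$. Since $\phi\log N\to\infty$, \eqref{eq:Sigma} holds for large $N$. We set $\delta:=r_c/(2n)$ and take as the core the thin layer
\[
\{y\in d\IZ^3:\ |y|\le\phi\,r(\Sigma)/2,\ |y_1|\le\delta/n\}.
\]
As $N\to\infty$ we have $\delta/d\to\infty$ and
\[
\|[\rho_N(0)]_\delta-\rho_0\|_{X_\beta}\le C/n+o(1),
\]
because the amplifier has density $O(1/n)$ and the layer fills a fraction $O(1/n)$ of any cube.

Since $\phi\log N=o(\Theta_N)$, Theorem \ref{th:dist} gives $\dmin\ge d\phi^{o(1)}\ge8b$. By \eqref{eq:growth}, we can fix $\Sigma$ so that the first entry of the diagonal matrix $F=F_\Sigma(T,0)$ is at least $4n^2$. Then $F^{-1}B_{2r_c}(0)$ lies in the layer. By Lemma \ref{lem:amp}(ii), the particles in $B_{r_c}(Z(T))$ form the lattice $Z(T)+dF\IZ^3$, up to displacements of size $\phi^{1/4}r_c$. Hence $[\rho_N(T)]_{n\delta}=4\pi/3+o(1)$ on the cube containing $Z(T)$. On the other hand, $\rho(T)=0$ on this cube if $T_0$ is small.

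Both functions are continuous in time. Letting $n$ tend to infinity sufficiently slowly with $N$ finishes the proof.
\end{proof}

\subsection{Doubly exponential growth for non-rotating particles}

\begin{proof}[Proof of Theorem \ref{th:sharp} for the model \textup{(NR)}]
We take $\mu=1$ and define $\alpha$ by
\[
\cos2\alpha=-\sqrt{5/8},\qquad\sin2\alpha=\sqrt{3/8}.
\]

\step{Step 1. A steady solution of \eqref{eq:ODE}.} By \eqref{eq:B}, the map $\mathcal B:=\mathcal B_{-\alpha}-\mathcal B_\alpha$ has the eigenvalues $\sqrt{15}$, $-\frac38\sqrt{15}$, $-\frac58\sqrt{15}$ and $0$. The first has the eigenvector $(0,1,\sqrt{5/8},0)$. In particular $|\ee^{\sigma\mathcal B}|\le C\ee^{\sqrt{15}\sigma}$ for $\sigma\ge0$.

By \eqref{eq:far}, the coordinates of $\nabla v_0(z)$ satisfy, up to $O(|z|^{-3})$,
\[
\sqrt{p_1^2+p_2^2}=\frac{|\hat z\cdot e|}{4|z|^2},\qquad|\omega|=\frac{|\hat z\times e|}{6|z|^2}.
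\]
So on a large circle there is a point $z$ with $\omega^2=\frac58(p_1^2+p_2^2)>0$. After an orthogonal change of the coordinates $x'$, we have $\nabla v_0(z)=A_*(0)$, where
\[
A_*(\sigma):=-g_0\,\ee^{\sqrt{15}\sigma}\big(0,1,\sqrt{5/8},0\big)+(0,0,0,g_1),\qquad g_0>0 .
\]
Then $\partial_\sigma A_*=\mathcal BA_*$. Let $\nu(\sigma):=\sqrt{3/8}\,g_0\ee^{\sqrt{15}\sigma}$. The matrix $A_*(\sigma)$ has the eigenvectors $n_{\mp\alpha}$ with the eigenvalues $g_1\pm\nu(\sigma)$, so its flow preserves $\mathcal S(-\alpha,\alpha)$.

For $A_*(\sigma)$, the right-hand side of \eqref{eq:angle} vanishes at $\pm\alpha$ and has derivative $\pm2\nu$ there. Fix $c_2\in(0,1/10)$ such that this derivative has modulus at least $\nu$ within distance $c_2$ of $\pm\alpha$. Suppose $|A-A_*(\sigma)|\le\Delta$ on $[0,T]$, with $\Delta/\nu$ small. Then the solutions of \eqref{eq:angle} with $\vartheta_1(0)=-\alpha$ and $\vartheta_2(T)=\alpha$ satisfy
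\begin{equation}\label{eq:edges}
|\vartheta_1+\alpha|+|\vartheta_2-\alpha|\le C\Delta\min\{T,1/\nu\}\qquad\text{on }[0,T].
\end{equation}
Note that the second edge has to be prescribed at the final time.

\step{Step 2. Choice of the parameters.} Let
\[
\lambda:=\min\{N^{2c\phi},\tfrac13\lp\},\qquad T:=\lambda^{-k_1},\qquad b:=R\lp^{k_2},
\]
and define $\Sigma$ by $T\nu(\Sigma)=\lambda$. The exponent $k_1\ge2$ is fixed in Step 4, independently of $c$ and $k_2$. Since $\Sigma\le Ck_1\log\lambda$, \eqref{eq:Sigma} holds if $c$ is small, and $\Gamma\le\lp^{Ck_1}$. We then fix $k_2$ so large that $\eps\le\lambda^{-k_1}$. By assumption $\lambda$ is as large as we wish, so $T$ is smaller than $T_0$ and than the time given in the theorem.

\step{Step 3. The fixed point.} Let $I:=[\alpha-c_2,\alpha+c_2]$. Let $\mathcal P$ be the set of pairs $(f,f_0)$, where $f\colon[0,\Sigma]\to I$ satisfies $\operatorname{Lip}f\le\phi^{-1/10}$ and $f_0\in I$. It is convex and compact in the uniform norm. To $(f,f_0)$ we associate the configuration with the core $\{0,d\,n_{f_0}\}$. It depends continuously on $(f,f_0)$.

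If $\dmin\le8b$ at some time in $[0,T]$ for one of these configurations, we are done. Otherwise all solutions exist on $[0,T]$, depend continuously on $(f,f_0)$, and satisfy Lemma \ref{lem:amp}. We define a continuous map $(f,f_0)\mapsto(\hat f,\hat f_0)$ as follows.

Let $\bar A(t,\sigma)$ be the projection of $A(t,\sigma)$ onto the Euclidean ball of radius $\nu(\sigma)/\lambda$ around $A_*(\sigma)$. Solve \eqref{eq:angle} for $\bar A$ backward from $\vartheta(T)=\alpha$, and set $\hat f(\sigma):=\vartheta(0)$. By \eqref{eq:edges}, the solution stays in $I$, where the backward flow is contracting. By \eqref{eq:slow}, $|\partial_\sigma A|\le C\Gamma$. Hence $\operatorname{Lip}\hat f\le C(\Gamma+\nu(\Sigma))\le\phi^{-1/10}$.

The difference $Y(t)$ of the two core particles stays in the plane $\{x_3=0\}$. Let $\vartheta_Y(t)$ be its continuous polar angle, with $\vartheta_Y(0)=f_0$. Let $\hat f_0$ be the point of $I$ closest to $f_0+\alpha-\vartheta_Y(T)$.

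This map sends $\mathcal P$ into itself. By Schauder's theorem it has a fixed point, which we now consider.

\step{Step 4. The gradient follows the steady solution.} Let
\[
\mathcal E(\sigma):=\nu(\sigma)^{-1}\sup_{t\le T}|A(t,\sigma)-A_*(\sigma)| .
\]
By Lemma \ref{lem:amp}(i), $\mathcal E(0)\le C\lambda^{-k_1}$. Suppose that $\mathcal E\le1/\lambda$ on $[0,\sigma_1]$, and let $\sigma\le\sigma_1$. Then $\int_0^T|A-A_*|\dd t\le1$. Gronwall's inequality in the eigenbasis of $A_*$ gives $|F_\sigma|\le C\ee^\lambda\le C\phi^{-1/3}$, so $\sigma$ is admissible. Moreover $\bar A=A$, so $f=\hat f$ means that $\vartheta_2(T)=\alpha$ in \eqref{eq:ODE}. By \eqref{eq:edges},
\[
\partial_\sigma(A-A_*)=\mathcal B(A-A_*)+O\big(\min\{T\nu,1\}\,\nu\,\mathcal E+\eps\big).
\]
Duhamel's formula yields
\[
\mathcal E(\sigma)\le C\lambda^{-k_1}+C\int_0^\sigma\min\{T\nu,1\}\,\mathcal E\dd\sigma' .
\]
Since $\int_0^\Sigma\min\{T\nu,1\}\dd\sigma\le1+\log\lambda$, we obtain $\mathcal E\le C\lambda^{C_2-k_1}$ with $C_2$ independent of $k_1$, $k_2$ and $c$. We set $k_1:=C_2+2$. By continuity, $\mathcal E\le C\lambda^{-2}$ on $[0,\Sigma]$, and $\Sigma$ is admissible.

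\step{Step 5. The pair in the core.} By Lemma \ref{lem:amp}(iv),
\[
|\dot Y-A_*(\Sigma)Y|\le C\lambda^{-2}\nu(\Sigma)|Y| .
\]
In particular $\pm\dot\vartheta_Y>0$ whenever $\vartheta_Y=\alpha\pm c_2$. If $f_0=\alpha\pm c_2$, then $\pm(\vartheta_Y(T)-\alpha)\ge c_2$, which contradicts $\hat f_0=f_0$. So $f_0$ is an interior point of $I$, and therefore $\vartheta_Y(T)=\alpha$. As in \eqref{eq:edges}, $|\vartheta_Y-\alpha|\le C\lambda^{-2}$ on $[0,T]$. Consequently
\[
\frac{\mathrm d}{\mathrm dt}\log|Y|=-\nu(\Sigma)\big(1+O(\lambda^{-2})\big)+O(1),
\]
and $|Y(T)|\le Cd\,\ee^{-\lambda}=C\max\{d\exp(-N^{2c\phi}),R\}$. This implies the assertion.
\end{proof}

\end{document}
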